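\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\title{Difference bases with small product sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{PROB}[THM]{Problem}
\newtheorem{LEM}[THM]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\PSL}{\mathrm{PSL}}

\begin{document}
\maketitle

\begin{abstract}
A subset $A$ of a finite group $G$ is a difference basis if $AA^{-1}=G$. How small can the $k$-fold product set of a difference basis be? Haight and Ruzsa studied this question for cyclic groups, and Ruzsa proved that the correct exponent of $|G|$ is at least $1-2^{-k}$ and less than $1$. We determine the exponent for every $k$ when $G$ ranges over all finite groups. It is exactly $1-2^{-k}$, and this value is attained by metabelian groups, as well as by symmetric and alternating groups. The exact exponent for cyclic groups remains open.
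\end{abstract}

\medskip
A subset $A$ of a finite group $G$ is called a difference basis if every element of $G$ has the form $ab^{-1}$ with $a,b\in A$. We write $A^k$ for the set of products of $k$ elements of $A$, or $kA$ if the group is written additively. One might expect a bounded number of multiplications to turn any difference basis into the whole group. Haight \cite{H} showed in 1973 that this is false: for every $k$, some cyclic group $\Z_q$ has a difference basis $A$ with $kA\ne\Z_q$. Ruzsa \cite{R} later studied how small $kA$ can be. His question makes sense for any class of finite groups.

\begin{PROB}\label{prob}
Determine the infimum of $\log|A^k|/\log|G|$ over all nontrivial groups $G$ in the class and all difference bases $A$ of $G$.
\end{PROB}

Let $\alpha_k$ denote this infimum for cyclic groups, which is the case Ruzsa considered. He proved that $1-2^{-k}\le\alpha_k<1$. The two bounds are far apart, as the lower estimate for $1-\alpha_k$ coming from his construction is the reciprocal of a tower-type function of $k$.

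Here we solve Problem \ref{prob} for the class of all finite groups, and also for the classes of metabelian, symmetric and alternating groups. In each case the answer is exactly $1-2^{-k}$, for every $k$. We do not determine $\alpha_k$ itself. Our results show, however, that no argument valid in all metabelian groups can improve Ruzsa's lower bound on it.

\medskip
It is convenient to work with a more general notion, studied by Alon, Bukh and Sudakov \cite{ABS}. We say that $A\subseteq G$ is $t$-universal if for any $g_1,\dots,g_t\in G$ there is a $y\in G$ such that $g_1y,\dots,g_ty\in A$. The $2$-universal sets are precisely the difference bases. The lower bound in Problem \ref{prob} follows from a known observation, which appears for powers of digraphs in \cite{KS}, within a proof due to Lubetzky, Shapira and Sudakov. We include the short argument.

\begin{LEM}\label{lower}
If $A\subseteq G$ is $t$-universal, then $A^k$ is $t^k$-universal and $|A^k|\ge|G|^{1-t^{-k}}$.
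\end{LEM}

\begin{proof}
For the first claim it is enough to show that $BA$ is $st$-universal whenever $B$ is $s$-universal. Split a list of $st$ elements into $t$ lists of length $s$, and choose $y_j$ so that $gy_j\in B$ for all $g$ in the $j$th list. Then choose $z$ so that $y_j^{-1}z\in A$ for all $j$. Each $g$ in the $j$th list satisfies $gz=(gy_j)(y_j^{-1}z)\in BA$, as needed.

If $B$ is $s$-universal, then every $s$-tuple of elements of $G$ has the form $(b_1y^{-1},\dots,b_sy^{-1})$ with $b_i\in B$ and $y\in G$. Hence $|G|^s\le|B|^s|G|$, which gives the second claim.
\end{proof}

Our first construction uses the result on cyclic groups mentioned above, in the following weak form. It is an immediate consequence of the power saving proved in \cite{R}.

\begin{THM}[\cite{H,R}]\label{haight}
For every positive integer $k$ and every $\varepsilon>0$, there are a positive integer $q$ and a set $B\subseteq\Z_q$ such that $B-B=\Z_q$ and $|kB|<\varepsilon q$.
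\end{THM}

Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHLNVW} used Haight's theorem to find digraphs with no short directed cycles in which any $t$ vertices have a common in-neighbor. The first paragraph of the next proof is a version of their argument. We then let $\Z_q$ act on a much larger abelian group, which contains $t$ small subgroups whose union is $t$-universal. These subgroups together generate the whole abelian group, but conjugates of them by distinct elements of $\Z_q$ do not. The absence of short cycles ensures that the factors of a short product are conjugated by distinct elements.

\begin{THM}\label{meta}
For any $t\ge2$ and $l\ge1$, there is a constant $C$ such that arbitrarily large finite metabelian groups $G$ contain a $t$-universal set $A$ with
\[
|A^k|\le C\,|G|^{1-t^{-k}}\qquad\text{for all } 1\le k\le l.
\]
\end{THM}

\begin{proof}
Choose $m$ with $2^m\ge t$. By Theorem \ref{haight}, there is a difference basis $B$ of some $\Z_q$ with $|(lm)B|<q/l^2$. The set $H_0=mB$ is $t$-universal by Lemma \ref{lower}, and $|jH_0|<q/l^2$ for $1\le j\le l$. For $c\in\Z_q$, we have $0\in j(H_0+c)$ if and only if $-jc\in jH_0$. Multiplication by $j$ is at most $j$-to-one on $\Z_q$, so for each $j\le l$ this happens for fewer than $q/l$ values of $c$. Therefore some translate $H=H_0+c$ satisfies
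\begin{equation}\label{nozero}
0\notin jH\qquad\text{for all }1\le j\le l.
\end{equation}
Of course, $H$ is still $t$-universal.

Let $\Omega$ be the set of all sequences $\omega=(\omega_s)_{s\in\Z_q}$ with entries in $\{1,\dots,t\}$. Take any finite abelian group $K$, and let $N$ be the group of all functions from $\Omega$ to $K$ under pointwise addition. Define $G=N\rtimes\langle\tau\rangle$, where $\tau$ has order $q$ and acts by
\[
(\tau x\tau^{-1})(\omega)=x(\omega'),\qquad\text{where }\omega'_s=\omega_{s+1}.
\]
This group is metabelian, and we can make it arbitrarily large by the choice of $K$. For $s\in\Z_q$ and $1\le i\le t$, let $N_{s,i}$ be the subgroup of functions that vanish at every $\omega$ with $\omega_s=i$. Note that $\tau^sN_{0,i}\tau^{-s}=N_{s,i}$. We set
\[
A=\bigcup_{a\in H}\ \bigcup_{i=1}^t\ \tau^aN_{0,i}.
\]

To see that $A$ is $t$-universal, take any $g_1,\dots,g_t\in G$. Since $H$ is $t$-universal in $G/N\cong\Z_q$, there is a $b\in\Z_q$ such that $g_i\tau^b=\tau^{a_i}x_i$ with $a_i\in H$ and $x_i\in N$ for all $i$. Define $y\in N$ by setting $y(\omega)=-x_i(\omega)$ whenever $\omega_0=i$. Then $x_iy\in N_{0,i}$, so $g_i\tau^by\in A$ for every $i$.

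Now fix $k\le l$, elements $a_1,\dots,a_k\in H$ and indices $i_1,\dots,i_k\in\{1,\dots,t\}$. By \eqref{nozero}, the partial sums $s_j=a_1+\dots+a_j$ are all distinct. For any $x_j\in N_{0,i_j}$ we have
\[
\tau^{a_1}x_1\,\tau^{a_2}x_2\cdots\tau^{a_k}x_k=x\tau^{s_k},
\qquad\text{where } x=\prod_{j=1}^k\tau^{s_j}x_j\tau^{-s_j}.
\]
The $j$th factor of $x$ belongs to $N_{s_j,i_j}$, so $x$ vanishes at every $\omega$ that satisfies $\omega_{s_j}=i_j$ for all $j$. These conditions involve $k$ different coordinates, so they hold for exactly $t^{-k}|\Omega|$ sequences. Thus $x$ takes at most $|N|^{1-t^{-k}}$ values. There are at most $(qt)^k$ choices for the $a_j$ and $i_j$, and the theorem follows with $C=(qt)^l$.
\end{proof}

The groups in Theorem \ref{meta} are enormous compared to $l$. Our second construction avoids Theorem \ref{haight} and is much more efficient in this respect. It is built on the doubling map of the circle. The coloring argument showing that it gives a difference basis is the one used to route permutations in Bene\v s networks \cite{B}.

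\begin{THM}\label{sym}
Let $n\ge6$, and let $G$ be $\Sym(n)$ or $\Alt(n)$. There is a difference basis $A$ of $G$ such that
\begin{equation}\label{density}
\frac{|A^k|}{|G|}\le 2^{k+1}\left(\frac{2^ke}{n}\right)^{\lceil n/2^k\rceil-4}
\end{equation}
for every $k\ge1$ with $2^k<n/4$. In particular, $|A^k|=|G|^{1-(1-o(1))2^{-k}}$ whenever $n\to\infty$ and $1\le k=o(\log n)$.
\end{THM}

\begin{proof}
We let $G$ act on $\{0,\dots,n-1\}$ and compose permutations from right to left. Put $m=\lfloor n/2\rfloor-1$, and let $P_w=\{2w,2w+1\}$ for $0\le w<m$. For $i\in\{0,1\}$ define
\[
B_i=\{\pi\in G:\ \pi(im+w)\in P_w\text{ for all }0\le w<m\},
\]
and let $A=B_0\cup B_1$.

Take any $g\in G$. The pairs $P_w$ form a matching, and so do the pairs $g^{-1}(P_w)$. The union of two matchings is bipartite, so we can color the points red and blue in such a way that each of these pairs receives both colors. For $0\le w<m$, let $\pi(w)$ be the red point of $P_w$, and let $\pi(m+w)$ be the blue point of $g^{-1}(P_w)$. These $2m$ points are distinct. As $n-2m\ge2$, we can extend $\pi$ to an even permutation. Then $\pi\in B_0$ and $g\pi\in B_1$, so $g=(g\pi)\pi^{-1}\in AA^{-1}$. Hence $A$ is a difference basis.

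To bound $|A^k|$, associate with each point $0\le x<2m$ the interval $J_x=[\frac{x}{2m},\frac{x+1}{2m})$. Let $T$ be the map $r\mapsto 2r \bmod 1$ on $[0,1)$, and let $D(i_1,\dots,i_k)$ be the half-open interval of numbers whose binary expansion starts with the digits $i_1,\dots,i_k$. If $J_x\subseteq D(i)$, then $x=im+w$ for some $0\le w<m$, and $T(J_x)=J_{2w}\cup J_{2w+1}$. So in this case every $\pi\in B_i$ satisfies $\pi(x)<2m$ and $J_{\pi(x)}\subseteq T(J_x)$.

Now fix $i_1,\dots,i_k\in\{0,1\}$, and consider the products $\pi=\pi_k\cdots\pi_1$ with $\pi_j\in B_{i_j}$. Since $T$ maps $D(i_1,\dots,i_k)$ onto $D(i_2,\dots,i_k)$, we can apply the previous observation $k$ times. It shows that
\[
J_{\pi(x)}\subseteq T^k(J_x)\qquad\text{whenever }J_x\subseteq D(i_1,\dots,i_k).
\]
For such an $x$, the set $T^k(J_x)$ is an interval of length $2^k/(2m)$ that does not depend on $\pi$. This leaves at most $2^k$ possible values for $\pi(x)$. The number of these points $x$ is at least $2m/2^k-2$, and because $2m\ge n-3$, it is at least $u=\lceil n/2^k\rceil-4$. Summing over the choices of $i_1,\dots,i_k$, we get
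\[
|A^k|\le 2^k\cdot2^{ku}\,(n-u)!.
\]
Together with $|G|\ge n!/2$ and $n!/(n-u)!\ge(n!)^{u/n}\ge(n/e)^u$, this proves \eqref{density}.

Finally, if $k=o(\log n)$, then the logarithm of the right-hand side of \eqref{density} is
\[
-(1-o(1))2^{-k}n\log n=-(1-o(1))2^{-k}\log|G|.
\]
Lemma \ref{lower} with $t=2$ gives the matching lower bound.
\end{proof}

Lemma \ref{lower}, Theorem \ref{meta} with $t=2$, and Theorem \ref{sym} give the answer $1-2^{-k}$ to Problem \ref{prob} for all the classes listed above.

\medskip\noindent
\textbf{Remarks.}
\begin{itemize}
\item Ruzsa's lower bound holds even if $AA^{-1}$ is not the whole group. Indeed, let $A$ be a finite nonempty subset of any group, and fix a representation $ab^{-1}$ of each element of $AA^{-1}$. The map $(ab^{-1},x)\mapsto(ax,bx)$ is injective, which gives Ruzsa's triangle inequality $|AA^{-1}||A^j|\le|A^{j+1}|^2$ for $j\ge0$. By induction, $|A^k|\ge|AA^{-1}|^{1-2^{-k}}$. For $k=2$ and sets of integers, this is the inequality $|A-A|\le|A+A|^{4/3}$ of Freiman and Pigarev \cite{FP}. By Theorem \ref{meta}, all of these inequalities are tight in general groups, up to a factor depending only on $k$.

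\item Let $h(G)$ be the least $h$ such that $A^h=G$ for every difference basis $A$ of $G$. Haight's theorem says that $h(G)$ is unbounded. We can determine its maximum rate of growth up to a factor of two. The upper bound below is an analog of the bound on the girth of digraphs in \cite{KS}.
\begin{THM}
Every nontrivial finite group satisfies $h(G)\le2\log_2\log_2|G|+2$. For symmetric and alternating groups, $h(G)\ge(1-o(1))\log_2\log_2|G|$.
\end{THM}
\begin{proof}
Let $A$ be a difference basis and let $j=\lfloor\log_2\log_2|G|\rfloor+1$. By Lemma \ref{lower}, the set $X=A^j$ has more than $|G|/2$ elements. So $X$ meets $gX^{-1}$ for every $g\in G$, which means that $A^{2j}=G$.

For the lower bound, let $k$ be the largest integer with $2^k\le n/\log_2n$. For large $n$, the right-hand side of \eqref{density} is at most $2n(e/\log_2n)^{\log_2n-4}<1$. Hence $h(G)>k=(1-o(1))\log_2\log_2|G|$.
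\end{proof}

\item Theorem \ref{sym} does not extend to all large simple groups. In fact, apart from finitely many exceptions, $h(\PSL_n(q))=\Theta(\log n)$ uniformly in $q$. By \cite{LS}, with finitely many exceptions, the least dimension $d$ of a nontrivial complex representation of $G=\PSL_n(q)$ satisfies $d\ge q^{n/4}\ge|G|^{1/(4n)}$. A result of Gowers \cite{G}, in the form given by Nikolov and Pyber \cite{NP}, says that $X^3=G$ whenever $|X|>|G|/d^{1/3}$. By Lemma \ref{lower}, this applies to $X=A^j$ as soon as $2^j>12n$.

In the other direction, fix a complete flag $V_0\supset V_1\supset\dots\supset V_n$ in $\mathbb{F}_q^n$, and let $A$ consist of all $\pi\in G$ with $\pi V_c\subseteq V_{\lfloor c/2\rfloor}$ for every $c$. Given $g\in G$, each of the spaces $V_j\cap g^{-1}V_j$ has codimension at most two in the previous one. So there is a complete flag with $V'_c\subseteq V_{\lfloor c/2\rfloor}\cap g^{-1}V_{\lfloor c/2\rfloor}$ for every $c$. If $\pi\in G$ maps the first flag to the second, then both $\pi$ and $g\pi$ lie in $A$. Thus $A$ is a difference basis. But if $2^k\le n-1$, then every element of $A^k$ maps the line $V_{n-1}$ into the hyperplane $V_1$, so $A^k\ne G$.

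\item Our constructions use the order of the factors in a product, so they give no new bound for abelian groups. It would be very interesting to decide whether $\alpha_k=1-2^{-k}$, or at least whether $1-\alpha_k\ge c^k$ for some constant $c>0$.
\end{itemize}

\end{document}
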